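\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that there are infinitely many limit $T$-subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves, Krasilnikov and Sviridova constructed infinitely many limit
$T$-subspaces $R_k$ in the free associative algebra over an infinite field of
characteristic $p>2$. We give a short, self-contained proof of their theorems,
based on two elementary lemmas about differential forms. The same proof shows
that the $R_k$ and the space of central polynomials of the Grassmann algebra
are the only limit $T$-subspaces containing the $T$-ideal generated by
$[[x_1,x_2],x_3]$. We also show that the central polynomials in three variables
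form a finitely generated $T$-subspace, a case that they left open.
\end{abstract}

\section{Introduction}

Throughout, $F$ is an infinite field of characteristic $p>2$. For
$1\le n\le\infty$, let $A_n$ be the free unital associative $F$-algebra on $n$
generators $x_1,x_2,\dots$. We omit the subscript $n$ when $n=\infty$.
A \emph{$T$-subspace} of $A_n$ is a subspace stable under all endomorphisms.
Unless an ideal is mentioned, ``generated'' means generated as a $T$-subspace.
A $T$-subspace is \emph{limit} if it is not finitely generated but every
strictly larger $T$-subspace is.

Write $[a,b]=ab-ba$ and $[a,b,c]=[[a,b],c]$, and let $T_n$ be the ideal of $A_n$
generated by all $[a,b,c]$. Let $G$ be the unital Grassmann algebra on
$e_1,e_2,\dots$. Let $C(G)\subset A$ consist of the polynomials whose values on
$G$ are all central, and put $C_n=C(G)\cap A_n$. For $k\ge1$, let $T^{(3,k+1)}$
be the ideal generated by $T$ and all products of $k+1$ commutators, and let
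$R_k$ be the $T$-subspace of $A$ generated by $C_{2k}$ and $T^{(3,k+1)}$.

\begin{theorem}\label{main}
The spaces $R_1,R_2,\dots$ and $C(G)$ are pairwise distinct limit $T$-subspaces
of $A$. In particular, $A$ has infinitely many limit $T$-subspaces. Moreover,
these are the only limit $T$-subspaces containing $T$.
\end{theorem}

\begin{theorem}\label{finite}
Let $1\le n<\infty$. The $T$-subspace $C_n$ of $A_n$ is limit if $n$ is even,
and finitely generated if $n$ is odd.
\end{theorem}

\paragraph{Previous results.}
Shchigolev \cite{Sh} constructed $T$-subspaces that are not finitely generated
for $p>2$, and Kireeva \cite{Ki} found a limit $T$-subspace in the free algebra
without unit. Brand\~ao, Koshlukov, Krasilnikov and Silva \cite{BKKS} proved
that $C(G)$ is limit. Gon\c{c}alves, Krasilnikov and Sviridova
\cite[Theorems 2--4]{GKS} proved that the $R_k$ are distinct and limit. They also
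proved Theorem~\ref{finite} for $n=2$ and $n\ge4$, and left $n=3$ open.

Their proof is the only one I know of. It rests on four earlier results: the
generators of $C(G)$ found in \cite{BR,BKKS,Gr}, the limit property of $C(G)$,
and two theorems of Grishin and Tsybulya \cite[Theorems 1.3(1) and 3.1]{GT}, the
second of which supplies the failure of finite generation. To these it adds two
case analyses \cite[Lemmas 12 and 15]{GKS}.

\paragraph{What is new.}
The main contribution is the proof, which uses none of those results. They are
replaced by two short arguments.
\begin{itemize}
\item Each weight space of $A/T$ has an explicit basis that is compatible with
all $T$-subspaces at once (Lemma~\ref{basis}). This is shown by triangularity
and a dimension count.
\item Failure of finite generation is detected by the coefficient of a single
monomial (Lemma~\ref{coefficient}).
\end{itemize}
The last sentence of Theorem~\ref{main} and the case $n=3$ of
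Theorem~\ref{finite} are, to my knowledge, new results. The former answers
\cite[Problem 1]{GKS} for $T$-subspaces containing $T$. We make no claim about
limit $T$-subspaces that do not contain $T$.

\paragraph{Ideas taken from elsewhere.}
The description of $A/T$ by differential forms is due to Feigin and Shoikhet
\cite{FS}; see \cite{BEJKL} for rings containing $1/2$. Reduction to monomial
generators is the theme of the equalization and monomiality theorems in
\cite{Ts,GT}; see also \cite{GP} for rank two. The substitutions by $1$, by
$1+x_i$ and by monomials, and the choice of a minimal term, occur in \cite{GKS}.
Lemma~\ref{coefficient} recovers non-membership results of \cite{Sh,GT}. Its
proof uses the forms $g^{p-1}dg$ familiar from the Cartier operator, and the
divisibility that produces torsion in integral de Rham cohomology
(compare \cite{BEJKL}). Everything needed is proved below.

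\section{The standard translation into differential forms}

Let $\Omega_n$ be the algebra of polynomial differential forms over $F$ in $n$
variables. It has a basis of \emph{monomials}
\[
x^c\,dx_I=x_1^{c_1}\cdots x_r^{c_r}\,dx_{i_1}\cdots dx_{i_m},
\qquad I=\{i_1<\dots<i_m\}.
\]
The \emph{degree} of this monomial is $m$. Its \emph{weight} is its multidegree
when both $x_i$ and $dx_i$ count as one occurrence of the $i$th variable. Even
forms commute with all forms, and odd forms have square zero. Let $E_n$ be the
space of even forms and $Z_n\subset E_n$ the subspace of closed ones.

On $E_n$ define the Fedosov product $f*g=fg+\frac12df\,dg$. It is associative,
since both bracketings of $f*g*h$ give
$fgh+\frac12(f\,dg\,dh+g\,df\,dh+h\,df\,dg)$. We have
\[
f*g-g*f=df\,dg,
\]
so commutators are closed and closed forms are central. Hence the homomorphism
$\rho\colon A_n\to(E_n,*)$ with $\rho(x_i)=x_i$ kills $T_n$.

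In fact $\rho$ induces an isomorphism $A_n/T_n\cong(E_n,*)$. Modulo $T_n$,
commutators are central, and the Leibniz identity
\begin{equation}\label{leibniz}
[ab,c,c]=a[b,c,c]+2[a,c][b,c]+[a,c,c]b
\end{equation}
shows that a product of commutators is alternating in its entries. So $A_n/T_n$
is spanned by the elements
\[
x_1^{c_1}\cdots x_r^{c_r}[x_{i_1},x_{i_2}]\cdots[x_{i_{2k-1}},x_{i_{2k}}],
\qquad i_1<\dots<i_{2k}.
\]
The image of such an element is $x^c\,dx_I$ plus terms of the same weight and
higher degree. These images form a basis of $E_n$, which proves the claim.

For any $g_i\in E_n$, the \emph{substitution} $x_i\mapsto g_i$,
$dx_i\mapsto dg_i$ is an endomorphism of $\Omega_n$ commuting with $d$. It
therefore restricts to the endomorphism of $(E_n,*)$ that sends $x_i$ to $g_i$.
Thus $\rho$ identifies the $T$-subspaces of $A_n$ containing $T_n$ with the
subspaces of $E_n$ stable under substitutions. We call these $T$-subspaces too.
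Since $F$ is infinite, rescaling the variables shows that they contain the weight
components of their elements. We record three features of this correspondence.

\begin{itemize}
\item[(D1)] For $4\le n\le\infty$, a $T$-subspace $W\supseteq T_n$ is finitely
generated if and only if $\rho(W)$ is. Indeed, $x_1[x_2,x_3,x_4]$ generates
$T_n$, because $u[a,b,c]v=uv[a,b,c]+u[[a,b],c,v]$.

\item[(D2)] $T^{(3,k+1)}$ corresponds to the span of the even monomials of degree
greater than $2k$. This follows from the formula for commutators.

\item[(D3)] $C(G)$ corresponds to $Z$, and $C_n$ to $Z_n$. Indeed, the ideal of
identities of $G$ is $T$ (see \cite{GK}, or the remark in Section~3). So, if
$x_j$ does not occur in $f$, then $f\in C(G)$ if and only if $[f,x_j]\in T$.
This says that $d\rho(f)\,dx_j=0$, that is, $d\rho(f)=0$.
\end{itemize}
From now on all products of forms are ordinary exterior products.

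\section{Two lemmas}

The letters $q$ and $Q$ denote members of $\{1,p,p^2,\dots\}$. For an even form
$g$ put $\xi_q(g)=g^{q-1}dg$. This form is closed over any commutative
coefficient ring, since $(dg)^2=0$. For $k\ge0$, the \emph{standard forms} of
degree $2k$ are
\[
y_{k,q}=\xi_q(x_1)\cdots\xi_q(x_{2k}),
\qquad
z_{k,q}=y_{k,q}\,x_{2k+1}^{\,q},
\]
where $y_{0,q}=1$. All standard forms are closed except the $z_{k,1}$. The
following facts hold in $E_n$ whenever $n\ge2k+1$.
\begin{itemize}
\item[(S1)] The $T$-subspace generated by $z_{k,q}$ contains $y_{k,Q}$ and
$z_{k,Q}$ for all $Q\ge q$, since each of these equals $y_{k,q}u^q$ for a
monomial $u$. So it contains all but finitely many standard forms of degree $2k$.
\item[(S2)] The $T$-subspace generated by $z_{k,1}=x_{2k+1}\,dx_1\cdots dx_{2k}$
contains every even monomial of degree at least $2k$, since each of these is
obtained from $z_{k,1}$ by a substitution.
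\end{itemize}

\begin{lemma}\label{basis}
Every $T$-subspace $V$ of $E_n$, $1\le n\le\infty$, is generated by the standard
forms that it contains.
\end{lemma}

\begin{proof}
It suffices to treat elements of $V$ of a single weight $a$. Since $1$ is
standard, assume $a\ne0$. After permuting the variables, write
$a=(qb_1,\dots,qb_r)$ with all $b_i\ge1$ and $p\nmid b_r$. The even forms of
weight $a$ form a space of dimension $2^{r-1}$, with one monomial for each even
subset of $\{1,\dots,r\}$.

For each of the $2^{r-1}$ subsets $J\subseteq\{1,\dots,r-1\}$ define
\[
s_J(u)=\Bigl(\prod_{j\in J}\xi_q(x_j)\Bigr)\cdot
\begin{cases}u^q,&|J|\text{ even},\\ \xi_q(u),&|J|\text{ odd},\end{cases}
\qquad\quad
f_J=s_J\biggl(\frac{x_1^{b_1}\cdots x_r^{b_r}}{\prod_{j\in J}x_j}\biggr),
\]
with products taken in increasing order. Then $s_J(x_r)$ is a standard form with
its variables renamed. The form $f_J$ is obtained from it by a substitution and
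has weight $a$.

Define a linear operator $\pi_J$ as follows. Set $x_i=1$ for
$i\notin J\cup\{r\}$, replace $x_i$ by $1+x_i$ for $i\in J\cup\{r\}$, and take
the component of weight $q$ in each of the latter variables. This operator
preserves every $T$-subspace. We claim that
\begin{equation}\label{triangular}
\pi_J(f_K)=0\quad\text{if }K\not\subseteq J,
\qquad\qquad
\pi_J(f_J)=b_r\,s_J(x_r).
\end{equation}
The first equality holds because $d1=0$. For the second, setting the variables
outside $J\cup\{r\}$ equal to $1$ turns $f_J$ into
\[
\Bigl(\prod_{j\in J}x_j^{qb_j-1}dx_j\Bigr)\cdot
\begin{cases}x_r^{qb_r},&|J|\text{ even},\\
b_r\,x_r^{qb_r-1}dx_r,&|J|\text{ odd},\end{cases}
\]
where we used $(dx_j)^2=0$ in the odd case. Now the coefficient of $x^{q-1}$ in
$(1+x)^{qb-1}=(1+x)^{q-1}(1+x^q)^{b-1}$ is $1$, and the coefficient of $x^q$ in
$(1+x)^{qb}=(1+x^q)^b$ is $b$. This proves \eqref{triangular}.

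Suppose that $\sum_Jc_Jf_J\in V$, with $c_J\in F$ not all zero. Choose $J$
minimal under inclusion with $c_J\ne0$. Applying $\pi_J$ gives $s_J(x_r)\in V$,
hence $f_J\in V$. Subtract $c_Jf_J$ and repeat. We find that
\[
s_J(x_r)\in V\quad\text{whenever }c_J\ne0.
\]
For the zero $T$-subspace this says that the $f_J$ are linearly independent. By
the dimension count they are a basis in weight $a$. So every element of $V$ of
weight $a$ has the form $\sum c_Jf_J$, and it lies in the $T$-subspace generated
by those $s_J(x_r)$ that belong to $V$.
\end{proof}

\begin{remark}
This also proves the classical fact used in (D3). Commutators in $G$ are even,
hence central, so $T$ consists of identities of $G$. If there were further
identities, their image in $E$ would contain a standard form. It would then
contain some $y_{k,q}$ (set $x_{2k+1}=1$), and hence $dx_1\cdots dx_{2k}$
(replace $x_i$ by $1+x_i$ and take a weight component). But
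$[e_1,e_2]\cdots[e_{2k-1},e_{2k}]=2^ke_1\cdots e_{2k}\ne0$.
\end{remark}

\begin{lemma}\label{coefficient}
Let $k\ge1$ and $Q\ge p$, and let $\lambda(f)$ be the coefficient of the monomial
$y_{k,Q}$ in a form $f$. Then $\lambda$ vanishes on the $T$-subspace generated by
a standard form $w$ in each of these cases:
\begin{itemize}
\item[\rm(a)] $w$ has degree greater than $2k$;
\item[\rm(b)] $w$ is closed and has degree less than $2k$;
\item[\rm(c)] $w=y_{k,q}$ with $q<Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Over any commutative coefficient ring,
\begin{equation}\label{divisible}
\lambda(d\eta)\text{ is divisible by }Q\text{ for every form }\eta.
\end{equation}
Indeed, the only monomials of $\eta$ that contribute are those obtained from
$y_{k,Q}$ by replacing one factor $x_i^{Q-1}dx_i$ with $x_i^Q$. In particular,
over $F$ the functional $\lambda$ kills exact forms. We must show that
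$\lambda(w(g))=0$ for every tuple $g=(g_1,g_2,\dots)$ of even forms.

(a) Substitutions do not lower the degree.

(b) Let $h$ be an even form and $\nu$ a scalar multiple of an even monomial of
positive degree. Then $\nu^2=\nu\,d\nu=0$, so
\[
\xi_q(h+\nu)=\xi_q(h)+d(h^{q-1}\nu),
\qquad\text{and}\qquad
(h+\nu)^q=h^q\ \text{ if }q>1.
\]
Now $w(g)$ is a product of closed factors $\xi_q(g_i)$ and possibly one closed
factor $g_i^q$ with $q>1$. An exact form times a closed form is exact. So deleting
a term of positive degree from some $g_i$ changes $w(g)$ by an exact form, and
leaves $\lambda(w(g))$ unchanged. After all such terms are deleted, $w(g)$ is
homogeneous of degree less than $2k$, and $\lambda(w(g))=0$.

(c) Replace the finitely many coefficients of $g_1,\dots,g_{2k}$ by independent
indeterminates $t$, and work over $\mathbb Z[t]$. There
\[
q\,w(g)=d\bigl(g_1^q\,\xi_q(g_2)\cdots\xi_q(g_{2k})\bigr).
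\]
By \eqref{divisible}, $\lambda(w(g))\in(Q/q)\,\mathbb Z[t]\subseteq
p\,\mathbb Z[t]$. It therefore vanishes when the indeterminates are specialized
in $F$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $L_k=\rho(R_k)$ for finite $k\ge1$, and $L_\infty=\rho(C(G))=Z$. By
Lemma~\ref{basis}, $Z_n$ is generated by the closed standard forms in at most $n$
variables. Hence, by (D2), (D3) and (S2), for finite $k$ the space $L_k$ is
generated by
\begin{equation}\label{generators}
\begin{gathered}
\text{the closed standard forms of degree less than $2k$,}\\
\text{all $y_{k,q}$, and all standard forms of degree greater than $2k$.}
\end{gathered}
\end{equation}
The standard forms missing from this list are the $z_{k,q}$ and the $z_{j,1}$
with $j<k$.

\medskip\noindent
\emph{Step 1. No $L_k$, $1\le k\le\infty$, is finitely generated.}
Let $k$ be finite. A finitely generated $T$-subspace of $L_k$ lies in the
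$T$-subspace generated by finitely many of the forms \eqref{generators}. By
Lemma~\ref{coefficient}, it omits $y_{k,Q}$ for all large $Q$. Thus $L_k$ is not
finitely generated. By (S1), it also follows that $z_{k,p}\notin L_k$. Likewise,
by Lemma~\ref{coefficient}(b), a finitely generated $T$-subspace of $L_\infty$
omits the closed form $y_{k,p}$ for all large $k$.

\medskip\noindent
\emph{Step 2. None of these spaces contains another.}
For finite $k$, the form $z_{k,p}$ lies outside $L_k$ but belongs to $L_l$ for
every $l\ne k$, including $l=\infty$. Also $z_{k+1,1}\in L_k\setminus L_\infty$.

\medskip\noindent
\emph{Step 3. A $T$-subspace $V\subseteq E$ contained in no $L_k$,
$1\le k\le\infty$, is finitely generated.}
By Lemma~\ref{basis}, $V$ contains a standard form outside $L_\infty$, that is,
some $z_{m,1}$. For each $k$ with $1\le k<m$, it also contains a standard form
missing from \eqref{generators}. By (S2), it therefore contains some $z_{k,q_k}$.
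Choose these forms, together with one $z_{0,q}$ if $V$ contains any. (If it
contains none, its only possible standard form of degree $0$ is $1$.) By (S1) and
(S2), the chosen forms generate all but finitely many of the standard forms in
$V$. So $V$ is finitely generated, by Lemma~\ref{basis}.

\medskip
By Step 2, a $T$-subspace strictly containing some $L_k$ is contained in no
$L_l$, so it is finitely generated by Step 3. With Step 1, this shows that the
$L_k$ are limit, and they are distinct by Step 2. Conversely, a limit
$T$-subspace of $E$ lies in some $L_k$ by Step 3, and equals it by Step 1. The
theorem now follows from (D1). \qed

\section{Proof of Theorem \ref{finite}}

\paragraph{The case $n=2k$.}
The space $L_k$ is generated by $Z_{2k}$ and $z_{k+1,1}$. By Step 1, neither
$Z_{2k}$ nor $C_{2k}$ can be finitely generated.

Let $W\supsetneq C_n$ be a $T$-subspace of $A_n$. By Lemma~\ref{basis}, $\rho(W)$
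contains a standard form that is not closed, that is, some $z_{m,1}$ with $m<k$.
If $m=0$, then $W=A_n$ is generated by $x_1$. Otherwise $n\ge4$. The elements
$z_{0,p},\dots,z_{m-1,p},z_{m,1}$ of $\rho(W)$ generate all but finitely many
standard forms of $E_n$, by (S1) and (S2). So $W$ is finitely generated, by
Lemma~\ref{basis} and (D1).

\paragraph{The case $n=2k+1$.}
By Lemma~\ref{basis} and (S1), $Z_n$ is generated by
\begin{equation}\label{odd}
z_{0,p},\dots,z_{k,p}\qquad\text{and}\qquad y_{1,1},\dots,y_{k,1}.
\end{equation}
This settles $n\ge5$ by (D1), and $n=1$ because $T_1=0$. At this point
Theorems 2--4 of \cite{GKS} have all been proved.

\paragraph{The remaining case $n=3$.}
We show that $C_3$ is generated by
\[
x_1^p,\qquad x_1^{p-1}[x_1,x_2]x_2^{p-1}x_3^p,\qquad
[x_1,x_2],\qquad [x_1,x_2,x_2]x_3 .
\]
The first three map to the forms \eqref{odd}, and the fourth lies in $T_3$. So it
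suffices to show that the $T$-subspace $N\subseteq A_3$ generated by the last two
contains $T_3$.

Write $\equiv$ for congruence modulo the linear span of the commutators, which
lies in $N$. Let $I$ be the ideal of $A_3$ generated by all $[a,c,c]$. Since
$u[a,c,c]v\equiv[a,c,c]vu$, we have $I\subseteq N$. By \eqref{leibniz}, $I$
contains all $[a,c][b,c]$, and hence all
\[
[a,c]\,v\,[b,c]=[a,c][vb,c]-[a,c][v,c]\,b .
\]
In three variables, any two nonzero commutators of generators share a variable.
So $[x_i,x_j]\,v\,[x_k,x_l]\in I$ for all $i,j,k,l$ and all $v\in A_3$. Every
commutator lies in the ideal generated by the $[x_i,x_j]$, so every product of two
commutators lies in $I$. Finally,
\[
u[a,b,c]v\equiv[a,b,c]vu\equiv[a,b][c,vu]\in I .
\]
Thus $T_3\subseteq N$. \qed

\end{document}
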